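\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bC}{{\boldsymbol C}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bI}{{\boldsymbol I}}
\newcommand{\bK}{{\boldsymbol K}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bQ}{{\boldsymbol Q}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bT}{{\boldsymbol T}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bLam}{{\boldsymbol \Lambda}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
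\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\trunc}{trunc}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Low-Rank Matrix Recovery\\ via Median-Truncated Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Chi, Zhang and Liang showed that median-truncated gradient descent, started near the ground truth, recovers a rank-$r$ matrix of dimension $n$ at a linear rate from $O(nr\log n)$ Gaussian measurements, a constant fraction of which may be arbitrary outliers. We give a short proof of this theorem with the same algorithm, basin of attraction and rate. One coordinatewise inequality shows that the truncated corrupted residual is close to the clean residual, and one algebraic identity turns this into a contraction. The only probabilistic tool quoted is the scalar Bernstein inequality. The argument also removes the logarithm from the sample complexity and covers every step size up to $0.4$.
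\end{abstract}

\section{Introduction}

A matrix of size $n_1\times n_2$ and rank $r$ is determined by $O(nr)$ Gaussian linear measurements, where $n=(n_1+n_2)/2$ \cite{CP}. It can be computed by gradient descent on its two factors, once a good starting point is available \cite{ZL,Tu}. A single corrupted measurement, however, can move the gradient by an arbitrary amount.

Li, Chi, Zhang and Liang \cite{LCZL} proposed to discard, at each step, the samples whose absolute residual exceeds a fixed multiple of the median absolute residual. Their main theorem states that the resulting algorithm, median-truncated gradient descent (median-TGD), converges linearly near the ground truth despite a constant fraction of outliers. The difficulty is that the retained samples depend on the iterate, on the sensing matrices and on the outliers. The goal of this paper is to prove their theorem by a short and self-contained argument.

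\subsection{Our Approach and Results}

The proof in \cite{LCZL} rests on five propositions and on the restricted isometry property (RIP). One covering argument gives uniform concentration of sample quantiles. The samples are then split according to the sign of their contribution to the curvature. One part requires a smoothed indicator and a second covering argument. The other part, the outliers and the norm of the gradient each receive their own estimate. Finally, these bounds are combined with a term-by-term expansion of the regularizer.

We estimate the truncated residual as a vector, before any gradient is formed. This leaves two steps.
\begin{itemize}
\item Take a typical Gaussian vector, change all entries slightly and a few entries arbitrarily, and truncate. The result is close to the original vector (Lemma~\ref{lem:trunc}). The error of approximating a low-rank matrix by a point of a net is a change of exactly this kind, so its few large coordinates simply count as additional outliers. One net of constant radius therefore suffices.
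\item The product of the factors and their imbalance form a single quadratic map. An identity for its derivative (Proposition~\ref{prop:id}) gives the curvature bound and the smoothness bound together.
\end{itemize}
No separate quantile theorem, sign splitting or smoothing is needed, and the RIP is not quoted. The resulting theorem is also stronger. It needs $O(nr)$ measurements instead of $O(nr\log n)$, and it allows step sizes up to $0.4$, the value used in the experiments of \cite{LCZL}, instead of at most $1/740$.

\subsection{Related Works}

Median truncation was introduced for phase retrieval by Zhang, Chi and Liang \cite{ZCL}, following the truncated gradient method of Chen and Cand\`es \cite{CC}; see \cite{CLC} for a survey. We know of no proof of the theorem of \cite{LCZL} other than that of its authors. Li, Zhu, So and Vidal \cite{LZSV} handle a larger fraction of outliers with $O(nr)$ measurements, but they analyze a different algorithm, a subgradient method for the $\ell_1$ loss. For corrupted linear systems, Haddock, Needell, Rebrova and Swartworth \cite{HNRS} obtain uniform quantile bounds with no logarithmic loss.

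Several of our ingredients come from earlier work. The stability of the median under sparse changes and under small changes is used in \cite{ZCL,LCZL}. The net of low-rank matrices, and the way the norm of the sensing operator is bounded from it, follow Cand\`es and Plan \cite{CP}. Setting aside the few coordinates on which a net approximation is poor is familiar from the study of random hyperplane tessellations \cite{PV}. Robust gradients are treated as inexact gradients in \cite{PSBR}, and our Proposition~\ref{prop:conc} is a restricted approximate invertibility condition in the sense of \cite{FJPY,CDXY}. The final step is the regularity condition argument of \cite{CLS}. That the balancing regularizer compensates for the cross term between the factors is known from \cite{Tu,GJZ} and is also used in \cite{LCZL}; Proposition~\ref{prop:id} is a compact exact form of this fact. Our contribution is the reduction to Lemma~\ref{lem:trunc} and the short route from there to the theorem.

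\subsection{Paper Organization and Notations}

Section~\ref{sec:problem} sets up the model, and Section~\ref{sec:main} states the algorithm and the theorem. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:concl} concludes. The two propositions are proved in the appendices.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\langle\cdot,\cdot\rangle$ for the trace inner product, and $\sigma_k$ for the $k$th largest singular value. The inner product of two pairs of matrices is the sum of the inner products of their components, and the associated norm is again $\|\cdot\|_F$. For a square matrix, $\sym\bC=(\bC+\bC^T)/2$ and $\skw\bC=(\bC-\bC^T)/2$. On $\mathbb R^m$ we use
\[
\langle \bb,\bv\rangle_m=\frac1m\sum_{i=1}^m b_iv_i,\qquad \|\bv\|_m=\langle\bv,\bv\rangle_m^{1/2}.
\]
The median $\med(|\bv|)$ is the $\lceil m/2\rceil$th smallest of the $|v_i|$. The symbol $\mathbb I$ denotes an indicator, $\xi$ is a standard Gaussian variable, and $C,c,c'$ are positive universal constants.

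\section{Problem Formulation}\label{sec:problem}

The model is that of \cite{LCZL}. The unknown matrix $\bM=\bX\bY^T$ has rank $r$, with factors $\bX\in\mathbb R^{n_1\times r}$ and $\bY\in\mathbb R^{n_2\times r}$ chosen so that $\bX^T\bX=\bY^T\bY$. Its condition number is $\kappa=\sigma_1(\bM)/\sigma_r(\bM)$. The matrices $\bA_1,\dots,\bA_m\in\mathbb R^{n_1\times n_2}$ have independent standard Gaussian entries, and $\cA(\bG)=(\langle\bA_i,\bG\rangle)_{i=1}^m$. We observe a vector $\by$ that agrees with $\cA(\bM)$ outside a set $\cS$ of $sm$ coordinates. Both $\cS$ and the values on it are arbitrary, and may depend on the $\bA_i$.

An estimate $(\bU,\bV)$ of the factors is compared with the truth through
\[
\bW=\begin{bmatrix}\bU\\ \bV\end{bmatrix},\qquad
\bZ=\begin{bmatrix}\bX\\ \bY\end{bmatrix},\qquad
\dist(\bW,\bZ)=\min_{\bQ\in\mathbb R^{r\times r},\ \bQ\bQ^T=\bI}\|\bW-\bZ\bQ\|_F .
\]
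Since the true factors are balanced,
\begin{equation}\label{eq:sv}
\sigma_k(\bX)^2=\sigma_k(\bY)^2=\tfrac12\sigma_k(\bZ)^2=\sigma_k(\bM),\qquad 1\le k\le r .
\end{equation}

\section{Algorithm and Theoretical Guarantees}\label{sec:main}

\subsection{Median-Truncated Gradient Descent}

With the threshold $\alpha_h=6$ of \cite{LCZL}, the truncation of $\bv\in\mathbb R^m$ is the vector with entries
\[
\trunc(\bv)_i=v_i\,\mathbb I_{\{|v_i|\le 6\med(|\bv|)\}} .
\]
Given $\bW$, let $\bb=\trunc(\cA(\bU\bV^T)-\by)$ be the truncated residual. The truncated gradient is
\begin{equation}\label{eq:grad}
\nabla h(\bW)=\frac1{2m}\sum_{i=1}^m b_i\begin{bmatrix}\bA_i\bV\\ \bA_i^T\bU\end{bmatrix}
+\lambda\begin{bmatrix}\bU\\ -\bV\end{bmatrix}(\bU^T\bU-\bV^T\bV),
\end{equation}
where $\lambda$ is the weight of the balancing regularizer. Starting from $\bW_0$, with blocks $\bU_0$ and $\bV_0$, median-TGD iterates
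\begin{equation}\label{eq:update}
\bW_{t+1}=\bW_t-\mu_t\,\bLam\,\nabla h(\bW_t),\qquad
\bLam=\begin{bmatrix}\|\bU_0\|^{-2}\bI_{n_1}&\boldsymbol 0\\ \boldsymbol 0&\|\bV_0\|^{-2}\bI_{n_2}\end{bmatrix}.
\end{equation}
This is the gradient loop of \cite[Algorithm 1]{LCZL}, unchanged.

\subsection{Theoretical Guarantees}

\begin{theorem}[Linear convergence with arbitrary outliers]\label{thm:main}
There are universal constants $C,c>0$ such that, if $m\ge Cnr$, the following holds with probability at least $1-e^{-cm}$. For every $\bM$ of rank $r$, every choice of outliers with $s\le10^{-4}$, every $\lambda\in[0.2,0.3]$, all step sizes $\mu_t\in[0,0.4]$, and every $\bW_0$ with
\[
\dist(\bW_0,\bZ)\le\frac1{24}\sigma_r(\bZ),
\]
the iterates \eqref{eq:update} satisfy
\begin{equation}\label{eq:contract}
\dist(\bW_{t+1},\bZ)^2\le\Big(1-\frac{\mu_t}{10\kappa}\Big)\dist(\bW_t,\bZ)^2,\qquad t\ge0 .
\end{equation}
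In particular, for a constant step size $\mu_t=\mu$,
\[
\dist(\bW_t,\bZ)\le\Big(1-\frac{\mu}{10\kappa}\Big)^{t/2}\dist(\bW_0,\bZ).
\]
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem 1]{LCZL}, which takes $\lambda=\frac14\mathbb E[\xi^2\mathbb I_{\{|\xi|\le3.9\}}]\approx0.2496$, a step size $\mu\le1/740$, and $m$ of order at least $nr\log n$. The admissible fraction of outliers is an unspecified constant there, and the numbers in its proof allow about $10^{-5}$. That proof also uses $\|\bU_0\|=\|\bV_0\|$, which we do not assume. The guarantee for spectral initialization, \cite[Theorem 2]{LCZL}, is a separate result that we neither use nor reprove. Since Theorem~\ref{thm:main} is uniform in $\bW_0$, it applies to a starting point computed from the same data.

\begin{remark}\label{rem:reading}
The printed statement of \cite[Theorem 1]{LCZL} has two slips, and we read it as its proof does. First, it asserts the rate $1-\mu/(10\kappa)$ whenever $\mu_t\le\mu$. This fails as $\mu_t\to0$; the proof takes $\mu_t=\mu$, and \eqref{eq:contract} is the correct form for varying steps. Second, one symbol $c_1>1$ appears both in the sample size and in the failure probability $e^{-c_1m}$. The proof gives some positive exponent, and Appendix~\ref{app:exponent} shows that an exponent larger than $1$ is impossible.
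\end{remark}

\section{Proof of Linear Convergence}\label{sec:proof}

Section~\ref{sec:conc} describes the only random event that we need, and Section~\ref{sec:quad} gives the algebraic identity. Section~\ref{sec:gradient} applies the event to the gradient, and Section~\ref{sec:finish} derives the contraction.

\subsection{Concentration Property of the Truncated Residual}\label{sec:conc}

Three features of a Gaussian vector control the truncation.

\begin{definition}[Typical vector]\label{def:typ}
A vector $\bg\in\mathbb R^m$ is typical if at least $0.51m$ of its entries satisfy $|g_i|\ge0.6$, at least $0.51m$ satisfy $|g_i|\le0.7$, and its tail $\tilde g_i=|g_i|\,\mathbb I_{\{|g_i|>3.5\}}$ satisfies $\|\tilde\bg\|_m\le0.09$.
\end{definition}

\begin{lemma}\label{lem:trunc}
Let $\bg$ be typical, and suppose that $|v_i-g_i|\le0.01$ for all $i$ outside a set $\cB$ with $|\cB|\le m/8000$. Then $\|\trunc(\bv)-\bg\|_m\le0.19$.
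\end{lemma}

\begin{proof}
More than half of the $|v_i|$ are at least $0.59$, and more than half are at most $0.71$. Hence the threshold $6\med(|\bv|)$ lies in $[3.54,4.26]$. We claim that, for every $i$,
\begin{equation}\label{eq:pointwise}
|\trunc(\bv)_i-g_i|\le0.01+\tilde g_i+8\,\mathbb I_{\{i\in\cB\}} .
\end{equation}
If $i\in\cB$, this follows from $|\trunc(\bv)_i|\le4.26$ and $|g_i|\le3.5+\tilde g_i$. If $i\notin\cB$ is retained, the left side is at most $0.01$. If $i\notin\cB$ is discarded, then $|g_i|>3.53$, so the left side equals $\tilde g_i$. Taking norms in \eqref{eq:pointwise} gives the bound $0.01+0.09+8/\sqrt{8000}<0.19$.
\end{proof}

Applying Lemma~\ref{lem:trunc} to the measurements of the points of a net yields the next proposition. Its proof is in Appendix~\ref{app:conc}.

\begin{proposition}\label{prop:conc}
If $m\ge Cnr$, then with probability at least $1-e^{-cm}$,
\begin{equation}\label{eq:conc}
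\big|\langle\trunc(\bv),\cA(\bT)\rangle_m-\langle\bG,\bT\rangle\big|\le\tfrac15\|\bG\|_F\|\bT\|_F
\end{equation}
for all $\bG,\bT\in\mathbb R^{n_1\times n_2}$ of rank at most $2r$ and all $\bv$ that differ from $\cA(\bG)$ in at most $10^{-4}m$ coordinates.
\end{proposition}

From now on we work on this event, and the argument is deterministic.

\subsection{An Identity for the Balanced Factorization}\label{sec:quad}

Consider the quadratic map
\[
\Phi(\bW)=\Big(\bU\bV^T,\ \tfrac12(\bU^T\bU-\bV^T\bV)\Big).
\]
For scalars, its components are the imaginary and real parts of $\frac12(u+\mathrm iv)^2$. Its derivative at $\bW$, in a direction $\bK$ with blocks $\bK_1\in\mathbb R^{n_1\times r}$ and $\bK_2\in\mathbb R^{n_2\times r}$, is
\[
\cJ\bK=\Big(\bK_1\bV^T+\bU\bK_2^T,\ \sym(\bU^T\bK_1-\bV^T\bK_2)\Big).
\]
The following matrix version of the rule $|zw|=|z||w|$ is verified in Appendix~\ref{app:id}.

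\begin{proposition}\label{prop:id}
For all $\bW$ and $\bK$, we have $\|\Phi(\bK)\|_F=\frac12\|\bK^T\bK\|_F$ and
\begin{equation}\label{eq:id}
\|\cJ\bK\|_F^2=\|\bK_1\bV^T\|_F^2+\|\bU\bK_2^T\|_F^2+\|\bU^T\bK_1\|_F^2+\|\bV^T\bK_2\|_F^2-\|\skw(\bW^T\bK)\|_F^2 .
\end{equation}
\end{proposition}

\subsection{Properties of the Truncated Gradient}\label{sec:gradient}

Let $\bF=(\bF_1,\bF_2)=\Phi(\bW)-\Phi(\bZ)$, so that $\bF_1=\bU\bV^T-\bM$ and $\bF_2=\frac12(\bU^T\bU-\bV^T\bV)$. For any $\bK$, write $\cJ\bK=(\bT_1,\bT_2)$. As $\bF_2$ is symmetric, \eqref{eq:grad} reads
\begin{equation}\label{eq:pairing}
2\langle\nabla h(\bW),\bK\rangle=\langle\bb,\cA(\bT_1)\rangle_m+4\lambda\langle\bF_2,\bT_2\rangle .
\end{equation}
The matrices $\bF_1$ and $\bT_1$ have rank at most $2r$, and the residual $\cA(\bU\bV^T)-\by$ differs from $\cA(\bF_1)$ only on $\cS$. So \eqref{eq:conc} applies to the first term. For the second, $|4\lambda-1|\le\frac15$. By the Cauchy--Schwarz inequality,
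\begin{equation}\label{eq:inexact}
\big|2\langle\nabla h(\bW),\bK\rangle-\langle\bF,\cJ\bK\rangle\big|
\le\tfrac15\sum_{j=1}^2\|\bF_j\|_F\|\bT_j\|_F
\le\tfrac15\|\bF\|_F\|\cJ\bK\|_F .
\end{equation}

\subsection{Certifying the Contraction}\label{sec:finish}

By induction, it suffices to prove \eqref{eq:contract} when $\bW=\bW_t$ satisfies $\dist(\bW,\bZ)\le\sigma_r(\bZ)/24$.

\paragraph{Normalization.}
The iteration commutes with multiplying all factors by $a>0$ and $\by$ by $a^2$, so we may assume $\sigma_1(\bM)=1$. Replacing $\bZ$ by a suitable $\bZ\bQ$, we may also assume that $\bH=\bW-\bZ$ has norm $\dist(\bW,\bZ)$. Then, for each skew-symmetric $\boldsymbol\Omega$, the function $\theta\mapsto\langle\bW,\bZ e^{\theta\boldsymbol\Omega}\rangle$ is maximal at $0$, so $\langle\bZ^T\bW,\boldsymbol\Omega\rangle=0$. Thus $\bZ^T\bW$ is symmetric, and $\skw(\bW^T\bH)=\boldsymbol 0$.

By \eqref{eq:sv}, the bound $\sqrt2/24<0.06$ and Weyl's inequality,
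\[
\|\bH\|_F\le\frac{0.06}{\sqrt\kappa},\qquad
\sigma_r(\bU),\,\sigma_r(\bV)\ge\frac{0.94}{\sqrt\kappa},\qquad
\|\bU\|,\,\|\bV\|\in[0.94,1.06].
\]
The last bound also holds for $\bU_0$ and $\bV_0$, whence $\|\bLam-\bI\|\le0.14$.

\paragraph{Consequences of the identity.}
Put $N=\|\cJ\bH\|_F$. Then \eqref{eq:id} gives
\begin{equation}\label{eq:three}
\|\cJ\bK\|_F\le1.5\|\bK\|_F\ \text{ for all }\bK,\qquad
N\ge\frac{0.94}{\sqrt\kappa}\|\bH\|_F,\qquad
\|\cJ(\bLam\bH)-\cJ\bH\|_F\le0.14N .
\end{equation}
For the first bound, drop the negative term and use $\|\bU\|^2+\|\bV\|^2\le1.5^2$. For the second, the negative term vanishes at $\bK=\bH$, so $N^2$ is the sum of the four squares, and we keep the first two. For the third, replacing $\bH$ by $(\bLam-\bI)\bH$ multiplies each of these four squares by at most $0.14^2$.

\paragraph{Linearization.}
Since $\Phi$ is quadratic, $\Phi(\bZ)=\Phi(\bW-\bH)=\Phi(\bW)-\cJ\bH+\Phi(\bH)$. Therefore
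\[
\|\bF-\cJ\bH\|_F=\|\Phi(\bH)\|_F\le\tfrac12\|\bH\|_F^2\le\frac{0.03}{\sqrt\kappa}\|\bH\|_F\le0.04N .
\]
As $\frac15\cdot1.04+0.04<\frac14$, inequality \eqref{eq:inexact} implies
\begin{equation}\label{eq:key}
\big|2\langle\nabla h(\bW),\bK\rangle-\langle\cJ\bH,\cJ\bK\rangle\big|\le\tfrac14N\|\cJ\bK\|_F\qquad\text{for all }\bK .
\end{equation}

\paragraph{One step.}
Taking $\bK=\bLam\bH$ in \eqref{eq:key} and using \eqref{eq:three}, we get
\[
2\langle\bLam\nabla h(\bW),\bH\rangle\ge\big(0.86-\tfrac14\cdot1.14\big)N^2=0.575N^2 .
\]
Taking $\bK=\nabla h(\bW)$ gives $2\|\nabla h(\bW)\|_F\le\frac54\cdot1.5\,N$, so
\[
\|\bLam\nabla h(\bW)\|_F^2\le\big(1.14\cdot\tfrac{15}{16}\big)^2N^2\le1.15N^2 .
\]
Hence, for $0\le\mu_t\le0.4$,
\begin{align*}
\dist(\bW_{t+1},\bZ)^2&\le\|\bH-\mu_t\bLam\nabla h(\bW)\|_F^2
\le\|\bH\|_F^2-\mu_t(0.575-1.15\mu_t)N^2\\
&\le\Big(1-0.115\cdot0.94^2\,\frac{\mu_t}{\kappa}\Big)\|\bH\|_F^2
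\le\Big(1-\frac{\mu_t}{10\kappa}\Big)\|\bH\|_F^2 .
\end{align*}
This is \eqref{eq:contract}. It also keeps $\bW_{t+1}$ in the basin, which completes the induction and proves Theorem~\ref{thm:main}. \qed

\section{Conclusion}\label{sec:concl}

Median truncation restores the clean residual up to a small relative error, uniformly over low-rank matrices, and gradient descent with the balancing regularizer tolerates any error of that size. These two facts give the convergence theorem of Li, Chi, Zhang and Liang with $O(nr)$ measurements. We chose the constants to make the arithmetic easy to check, and have not tried to find the largest fraction of outliers that the algorithm tolerates.

\appendix
\section*{Appendices}

\section{Useful Lemmas}

Both lemmas are standard. We prove the second for completeness.

\begin{lemma}[Bernstein's inequality, {\cite[Section 2.8]{V}}]\label{lem:bern}
Let $\zeta_1,\dots,\zeta_m$ be i.i.d.\ real random variables with $\mathbb Ee^{|\zeta_1|/4}\le2$. For $0<\delta\le1$,
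\[
\mathbb P\Big\{\Big|\frac1m\sum_{i=1}^m\zeta_i-\mathbb E\zeta_1\Big|>\delta\Big\}\le2e^{-c'\delta^2m}.
\]
\end{lemma}

\begin{lemma}[Net of low-rank matrices, cf.\ \cite{CP}]\label{lem:net}
Let $\Sigma$ be the set of $n_1\times n_2$ matrices of rank at most $2r$ and Frobenius norm $1$. For $0<\delta\le1$, there is a $\delta$-net $\cN\subset\Sigma$ in the Frobenius norm with $|\cN|\le(12/\delta)^{4nr}$.
\end{lemma}

\begin{proof}
By the singular value decomposition, each $\bG\in\Sigma$ equals $\bL\bR^T$, where $\bL$ and $\bR$ have $2r$ columns, $\|\bL\|\le1$ and $\|\bR\|_F\le1$. In a normed space of dimension $d$, a maximal $(\delta/4)$-separated subset of the unit ball is a $(\delta/4)$-net, and comparing volumes shows that it has at most $(12/\delta)^d$ points. Take such a net for $\bL$ in the spectral norm and for $\bR$ in the Frobenius norm. For the nearest points $\bL_0$ and $\bR_0$,
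\[
\|\bL\bR^T-\bL_0\bR_0^T\|_F\le\|\bL-\bL_0\|\,\|\bR\|_F+\|\bL_0\|\,\|\bR-\bR_0\|_F\le\delta/2 .
\]
So at most $(12/\delta)^{2r(n_1+n_2)}$ balls of radius $\delta/2$ cover $\Sigma$. Choose one point of $\Sigma$ in each ball that meets it.
\end{proof}

\section{Proof of Proposition~\ref{prop:conc}}\label{app:conc}

Take $\delta=10^{-5}$ and the net $\cN$ of Lemma~\ref{lem:net}. Consider the event that, for all $\bG_0,\bT_0\in\cN$,
\begin{equation}\label{eq:event}
\cA(\bG_0)\text{ is typical}\qquad\text{and}\qquad
\big|\langle\cA(\bG_0),\cA(\bT_0)\rangle_m-\langle\bG_0,\bT_0\rangle\big|\le\delta .
\end{equation}
The entries of $\cA(\bG_0)$ are independent standard Gaussians, and
\[
\mathbb P\{|\xi|\ge0.6\}>0.548,\qquad \mathbb P\{|\xi|\le0.7\}>0.516,\qquad
\mathbb E\big[\xi^2\mathbb I_{\{|\xi|>3.5\}}\big]<0.007<0.09^2-\delta .
\]
Thus, for a fixed pair, \eqref{eq:event} holds once four averages of i.i.d.\ variables are within $\delta$ of their means. Each variable is bounded in absolute value by $1$ or by $(\xi^2+\xi'^2)/2$, where $\xi,\xi'$ are standard Gaussians, possibly dependent. Since $\mathbb Ee^{\xi^2/4}=\sqrt2$, convexity shows that Lemma~\ref{lem:bern} applies. By the union bound, the event fails with probability at most $8(12/\delta)^{8nr}e^{-c'\delta^2m}$, which is at most $e^{-cm}$ when $m\ge Cnr$. Assume that it holds.

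Let $\beta=\max_{\bG\in\Sigma}\|\cA(\bG)\|_m$, and for $\bG\in\Sigma$ let $\bG_0$ be a nearest point of $\cN$. The singular value decomposition splits $\bG-\bG_0$ into two matrices of rank at most $2r$ and Frobenius norm at most $\delta$, so $\|\cA(\bG-\bG_0)\|_m\le2\delta\beta$. Also $\|\cA(\bG_0)\|_m\le1+\delta$ by \eqref{eq:event}. Hence $\beta\le1+\delta+2\delta\beta$, which gives
\begin{equation}\label{eq:neterr}
\beta\le1.01,\qquad \|\cA(\bG-\bG_0)\|_m\le3\delta .
\end{equation}

We now prove \eqref{eq:conc}. If $\bG=\boldsymbol0$, then $\med(|\bv|)=0$ and $\trunc(\bv)=\boldsymbol0$, so both sides vanish. They also vanish if $\bT=\boldsymbol 0$. Otherwise, by homogeneity, we may assume $\bG,\bT\in\Sigma$. Let $\bG_0,\bT_0$ be their nearest net points, and put $\bg=\cA(\bG_0)$. By \eqref{eq:neterr}, at most $(3\delta/0.01)^2m=9\cdot10^{-6}m$ entries of $\cA(\bG)-\bg$ exceed $0.01$ in absolute value. Let $\cB$ consist of these coordinates and those where $\bv$ differs from $\cA(\bG)$. Then $|\cB|\le1.09\cdot10^{-4}m\le m/8000$, and Lemma~\ref{lem:trunc} gives $\|\trunc(\bv)-\bg\|_m\le0.19$. Finally,
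\begin{align*}
\langle\trunc(\bv),\cA(\bT)\rangle_m-\langle\bG,\bT\rangle
={}&\langle\trunc(\bv)-\bg,\cA(\bT)\rangle_m+\langle\bg,\cA(\bT-\bT_0)\rangle_m\\
&+\big(\langle\bg,\cA(\bT_0)\rangle_m-\langle\bG_0,\bT_0\rangle\big)+\big(\langle\bG_0,\bT_0\rangle-\langle\bG,\bT\rangle\big),
\end{align*}
which has absolute value at most $0.19\beta+3\delta\beta+\delta+2\delta<\frac15$. \qed

\section{Proof of Proposition~\ref{prop:id}}\label{app:id}

Since $\|\bK_1\bK_2^T\|_F^2=\langle\bK_1^T\bK_1,\bK_2^T\bK_2\rangle$, we have
\[
\|\Phi(\bK)\|_F^2=\langle\bK_1^T\bK_1,\bK_2^T\bK_2\rangle+\tfrac14\|\bK_1^T\bK_1-\bK_2^T\bK_2\|_F^2=\tfrac14\|\bK_1^T\bK_1+\bK_2^T\bK_2\|_F^2,
\]
which is the first claim. For the second, put $\bP=\bU^T\bK_1$ and $\bR=\bV^T\bK_2$, so that $\bW^T\bK=\bP+\bR$. The squared norms of $\sym\bC$ and $\skw\bC$ are $\frac12(\|\bC\|_F^2+\Tr\bC^2)$ and $\frac12(\|\bC\|_F^2-\Tr\bC^2)$. Expanding the squares gives
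\begin{align*}
\|\bK_1\bV^T+\bU\bK_2^T\|_F^2&=\|\bK_1\bV^T\|_F^2+\|\bU\bK_2^T\|_F^2+2\Tr(\bP\bR),\\
\|\sym(\bP-\bR)\|_F^2+\|\skw(\bP+\bR)\|_F^2&=\|\bP\|_F^2+\|\bR\|_F^2-2\Tr(\bP\bR).
\end{align*}
Adding the two lines proves \eqref{eq:id}. \qed

\section{The Exponent in Remark~\ref{rem:reading}}\label{app:exponent}

This example is not needed for Theorem~\ref{thm:main}. Let $n_1=n_2=2$, $r=1$, $s=0$ and $\bX=\bY=\bV_0=\be_1$, and let $\bU_0\ne\be_1$ be a unit vector near $\be_1$. Then $\kappa=1$ and $\bLam=\bI$. Apply \eqref{eq:pairing} at $\bW_0$ with $\bK=\bH=\bW_0-\bZ$. Here $\bF_2=\boldsymbol0$ and $\bT_1=\bF_1=(\bU_0-\be_1)\be_1^T$, so
\[
2\langle\nabla h(\bW_0),\bH\rangle\le\|\cA(\bF_1)\|_m^2=q\|\bH\|_F^2,\qquad\text{where } mq\sim\chi_m^2 .
\]
For any step size $\mu>0$ it follows that $\|\bW_1-\bZ\|_F^2\ge(1-\mu q)\|\bH\|_F^2$. As $\bU_0\to\be_1$ with $m$ fixed, $\bW_1\to\bZ$, so $\dist(\bW_1,\bZ)=\|\bW_1-\bZ\|_F$ with probability tending to one. In this limit, the rate $1-\mu/10$ fails with probability at least $\mathbb P\{q<0.1\}$. By Cram\'er's theorem, this probability is $e^{-(\gamma+o(1))m}$ with $\gamma=(\log10-0.9)/2<0.71$, which exceeds $e^{-m}$ for large $m$.

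\end{document}
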